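\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Emb}{\mathrm{Emb}}
\newcommand{\Imm}{\mathrm{Imm}}
\newcommand{\Ebar}{\overline{\mathrm{Emb}}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\HGC}{\mathrm{HGC}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calD}{\mathcal{D}}

\title{\textbf{Factorial growth for spaces of embeddings of compact manifolds and graphs with one hair}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the ranks of the rational homotopy groups of the space of embeddings of a compact $m$-manifold in $\R^n$, $n\geq 2m+3$, grow factorially if and only if the manifold has rational cohomology in some positive degree. The Betti numbers then grow factorially too. The statement on homotopy extends to many components in lower codimension. The proof splits the homology of graphs with one hair off the homotopy of the embedding space.
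\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

Let $\Emb(M,\R^n)$ be the space of smooth embeddings in $\R^n$ of a nonempty compact $m$-dimensional manifold $M$. The manifold may have a boundary and several components, and $n\geq 4$ throughout. We call an embedding \emph{compressible} if it is regularly homotopic to an immersion into $\R^{n-3}\subset\R^n$. By the theorems of Whitney and Hirsch~\cite{Hi}, every embedding is compressible when $n\geq 2m+3$, and also when $n=2m+2$ and $m\geq 2$. For $n\geq m+4$ it suffices that the normal bundle have three linearly independent sections. Our subject is the growth of the rational homotopy and homology of $\Emb(M,\R^n)$.

Exponential lower bounds have been obtained for long knots by Turchin~\cite{Tu}, and for string links by Komawila and Lambrechts~\cite{KL} and by Songhafouo Tsopm\'en\'e and Turchin~\cite{ST2}. For more general sources, the best result known to us is that of Yacouba Barma~\cite{Ba}, which builds on work of Arone, Lambrechts and Pryor. It gives an exponential lower bound for the Betti numbers when $M$ is simply connected, $\chi(M)\leq -2$ and $n\geq 2m+1$. This leaves out, for instance, tori, complex projective spaces and all closed manifolds of odd dimension.

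For long knots and spheres one can do better with published results. Borinsky~\cite{Bo} proved that the Euler characteristic of Kontsevich's graph-complex grows factorially, and Turchin and Willwacher~\cite{TW} embedded its homology in that of the hairy graph-complexes. In these cases the complex splits by the number of hairs. For a general $M$ there is no such splitting, since products in the cochains of $M$ join hairs together. In low codimension the differential is moreover twisted by a Maurer--Cartan element that depends on the embedding.

We show that the graphs with one hair split off in spite of this. Each of them defines a vector field, and the vector field supplies the correction terms needed for any Maurer--Cartan element. The construction is modeled on Kontsevich's flows on Poisson structures~\cite{Ko2}, and is related to Willwacher's action of the graph-complex on hairy graphs~\cite{Wi}. An Euler characteristic then shows that the summand is factorially large.

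\subsection{Basic definitions and previous results}

We use homological degrees, so a cochain $a$ of cohomological degree $|a|$ has degree $-|a|$. Let $A$ be an augmented differential graded commutative algebra over $\Q$, with augmentation ideal $\bar A$.

A \emph{hairy graph} is a connected graph with at least one univalent vertex, called a \emph{hair}, whose other vertices, called \emph{internal}, have valence at least three. Multiple edges and tadpoles are allowed. The hairs are decorated multilinearly by elements of $\bar A$. A graph with $E$ edges, $V$ internal vertices and decorations $a_1,\ldots,a_k$ has degree
\[
(n-1)E-nV-\textstyle\sum_i|a_i|
\]
and \emph{complexity} $E-V\geq 1$. Reversing an edge gives the sign $(-1)^n$, and all other signs follow the Koszul rule.

Let $\HGC_{\bar A}$ be the span of these graphs, completed with respect to complexity. It is an $L_\infty$ algebra whose operations $\ell_r$ are graded symmetric of degree $-1$.
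\begin{itemize}
\item The differential is $\ell_1=d_A+\delta+\delta_{\rm join}$. Here $\delta$ splits an internal vertex. The term $\delta_{\rm join}$ merges two or more hairs into a new internal vertex, which carries a new hair decorated by the product of their decorations.
\item For $r\geq 2$, the operation $\ell_r$ merges in the same way a nonempty set of hairs from each of $r$ graphs.
\end{itemize}
Complexity is additive under all these operations. A Maurer--Cartan element $\alpha$ has degree zero. We write $\HGC_{\bar A}^\alpha$ for the complex with differential $\sum_{r\geq0}\frac1{r!}\ell_{r+1}(\alpha,\ldots,\alpha,-)$, and $\MC_\bullet$ for the Maurer--Cartan space.

Let $K$ be a compact manifold of dimension $p\leq n-3$ with an interior base point $*$. Let $\iota\colon K\to S^p=\R^p\cup\{\infty\}$ be an immersion with $\iota^{-1}(\infty)=\{*\}$. Consider the embeddings and the immersions $K\setminus *\to\R^n$ that agree with $\iota$ near $*$. The homotopy fiber over $\iota$ of the inclusion of the former space in the latter is denoted $\Ebar_\partial(K\setminus *,\R^n)$.

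\begin{thm}[Fresse, Turchin, Willwacher~\cite{FTW}]\label{t:FTW}
Let $A$ be a rational model of the pointed space $(K,*)$. Every component $X$ of $\Ebar_\partial(K\setminus*,\R^n)$ is nilpotent, and is rationally equivalent to the component of $\MC_\bullet(\HGC_{\bar A})$ containing some Maurer--Cartan element $\alpha$. In particular $\pi_iX\otimes\Q\cong H_i(\HGC^\alpha_{\bar A})$ for $i\geq2$.
\end{thm}

This is \cite[Corollary~1.3]{FTW}, in the form for immersed manifolds explained there. Any model $A$ may be used. Indeed, a quasi-isomorphism of models induces one in each complexity, hence an equivalence of Maurer--Cartan spaces~\cite{DR}.

\subsection{Statements of main results}

For an embedding $e\colon M\to\R^n$, set
\[
r_e(N)=\sum_{i=2}^N\dim\pi_i(\Emb(M,\R^n),e)\otimes\Q .
\]
Our first result sorts all compact manifolds into three types of growth.

\begin{thm}\label{t:homotopy}
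Let $e\colon M\to\R^n$ be compressible.
\begin{enumerate}
\item Assume that $H^{>0}(M;\Q)=0$ and that $M$ has $s$ components. In degrees at least $2n$, the rational homotopy groups of $\Emb(M,\R^n)$ at $e$ are those of the configuration space of $s$ points in $\R^n$. Thus $r_e(N)$ is bounded if $s\leq2$, and grows exponentially if $s\geq3$.
\item Assume that $H^{>0}(M;\Q)\neq0$. There are constants $c,C>0$ such that, for all large $N$,
\begin{equation}\label{eq:bounds}
c^N\,N^{N/(n-2)}\ \leq\ r_e(N)\ \leq\ C^N\,N^{N/(n-3)} .
\end{equation}
\end{enumerate}
\end{thm}

Note that the exponents in \eqref{eq:bounds} do not depend on $M$ or $e$. The second result concerns homology.

\begin{thm}\label{t:homology}
Assume that $n\geq2m+3$ and $H^{>0}(M;\Q)\neq0$. Then the bounds \eqref{eq:bounds} also hold for $\sum_{i\leq N}\dim H_i(\Emb(M,\R^n);\Q)$. In particular, the Poincar\'e series of $\Emb(M,\R^n)$ has radius of convergence zero.
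\end{thm}

To state the splitting behind these bounds we need two more definitions. Let $\V=\bigoplus_{t\geq1}\V_t$ be the complex of hairy graphs with exactly one hair and no decoration, with differential $\delta$, where $t$ is the complexity. For a connected space $B$ with minimal Sullivan model $\Lambda Z$, let $P(B)$ be the image of $H^{>0}(\Lambda Z)\to Z$.

If $j$ is the first positive degree in which $B$ has rational cohomology, then $Z$ vanishes below degree $j$. Consequently
\begin{equation}\label{eq:P}
P(B)^j\cong H^j(B;\Q)\neq0 .
\end{equation}

\begin{thm}\label{t:summand}
Let $e\colon M\to\R^n$ be compressible, and let $M_0$ be a component of $M$. For $i\geq2n$, the degree $i$ part of $P(M_0)\otimes H_*(\V)$ is a direct summand of $\pi_i(\Emb(M,\R^n),e)\otimes\Q$.
\end{thm}

As a byproduct we obtain many diffeomorphism groups with factorial growth.

\begin{cor}\label{c:diff}
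Let $e\colon M\to\R^n\subset S^n$ be compressible, with $H^{>0}(M;\Q)\neq0$. Let $U$ be the closure of the complement in $S^n$ of a tubular neighborhood of $e(M)$. Then $\sum_{i=2}^N\dim\pi_i\Diff_\partial(U)\otimes\Q$ satisfies the lower bound in \eqref{eq:bounds}.
\end{cor}

We prove nothing about embeddings that are not compressible, because Theorem~\ref{t:FTW} does not cover them. Nor do we determine where the true exponent lies between $1/(n-2)$ and $1/(n-3)$.

\subsection{Outline of the paper}

Section~\ref{s:euler} estimates the Euler characteristic of $\V_t$. Section~\ref{s:fields} contains the main construction, which splits a copy of $\V$ off $\HGC^\alpha_{\bar A}$ for every $\alpha$. In Section~\ref{s:growth} we return to embeddings and prove the four statements above.

\section{Euler characteristics of the one-hair complex}\label{s:euler}

In this section we show that $H_*(\V_t)$ is factorially large when $t$ is even, and we locate it in a range of degrees.

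\subsection{The generating function}

Let $\chi_t$ be the Euler characteristic of $\V_t$. Let $\mu$ be the M\"obius function, define the Bernoulli numbers by $\sum_jB_jz^j/j!=z/(e^z-1)$, and put
\[
F_l(u)=\sum_{a|l}\mu(a)u^{l-l/a}.
\]

\begin{prop}[\cite{Tu,AT,ST1,ST2}]\label{p:known}
The homology of $\V_t$ lies in degrees from $(n-3)t+1$ to $(n-2)t+1$, and
\begin{equation}\label{eq:gen}
\sum_{t\geq1}\chi_tu^t=-\sum_{l\geq1}\frac{\mu(l)}l\left[\,\sum_{j\geq1}\frac{B_j}{j}\left(\frac{(-1)^n\,l\,u^l}{F_l(u)}\right)^{j}-\ln F_l(u)\right].
\end{equation}
\end{prop}

\begin{proof}
A graph in $\V_t$ has $V\leq2t-1$ internal vertices and degree $(n-1)t-V$. This gives the lower end of the range.

Shifted down by one, $\V_t$ is the summand of Hodge degree one and complexity $t$ in the hairy graph-complex of long knots in $\R^n$. By \cite{AT,ST1}, this summand computes a derived mapping complex between two modules with zero differential. The source is concentrated in degree $1$, and the target in degree $t(n-2)+1$. Its homology consists of Ext groups, and so lies in degrees at most $t(n-2)$. This gives the upper end.

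The Euler characteristics of all the summands for long knots, with $x$ recording the Hodge degree, are given by \cite[Theorem~0.2]{ST2}:
\[
\sum_{k,l,j\geq1}\frac{\mu(k)}{kj}\,S_j\bigl(E_l(x^k)\bigr)\left(\frac{(-1)^{n-1}l\,u^{kl}}{F_l(u^k)}\right)^j-\sum_{k,l\geq1}\frac{\mu(k)}kE_l(x^k)\ln F_l(u^k).
\]
Here $E_l(x)=\frac1l\sum_{a|l}\mu(a)x^{l/a}$, and $S_j$ is the polynomial with $S_j(q)=1^j+\cdots+q^j$. Only $k=1$ contributes to the coefficient of $x$. Since $E_l(x)=\frac{\mu(l)}lx+O(x^2)$ and $S_j(y)=(-1)^jB_jy+O(y^2)$, that coefficient is the negative of the right-hand side of \eqref{eq:gen}. The shift by one accounts for the sign.
\end{proof}

\subsection{The dominant term}

\begin{lem}\label{l:euler}
For even $t$ one has $\chi_t=-B_t/t+O(5^t\,t^{t/2})$. Hence
\[
\dim H_*(\V_t)\geq\frac{(t-1)!}{(2\pi)^t}
\]
for all large even $t$.
\end{lem}

\begin{proof}
As $F_1=1$, the term $l=1$ of \eqref{eq:gen} contributes $-B_t/t$.

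Let $l\geq2$. The polynomial $F_l-1$ has coefficients in $\{0,\pm1\}$, and all its exponents are at least $l/2$. For $|u|\leq1/4$ we therefore have $|F_l-1|\leq1/3$, so that $|u^l/F_l|\leq1$ and $|\ln F_l|\leq1$.

The term indexed by $(l,j)$ is divisible by $u^{lj}$. It contributes to $\chi_t$ only if $lj\leq t$, which forces $j\leq t/2$. By Cauchy's estimate and $|B_j|\leq j^j$, its contribution is at most $4^t(lj)^j\leq4^tt^{t/2}$ in absolute value. There are at most $t^2$ such terms. The logarithms contribute only for $l\leq2t$, and at most $4^t$ each. This proves the first claim.

The second follows from $|B_t|\geq2\,t!/(2\pi)^t$.
\end{proof}

\section{Vector fields attached to graphs with one hair}\label{s:fields}

The aim of this section is Proposition~\ref{p:split}, which holds for any augmented algebra $A$ and any Maurer--Cartan element. To keep track of signs we evaluate graphs as tensors, following Kontsevich~\cite{Ko1}.

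\subsection{Graphs as tensors}

Let $W$ be a finite-dimensional graded vector space with a constant nondegenerate Poisson bracket of degree $n-1$, given by a tensor $\omega\in W\otimes W$. Let $S=S_3+S_4+\cdots$ be the generic formal function of degree $-n$ on $W$ with no terms of order below three. Its Taylor coefficients freely generate a graded commutative algebra $\calO$. Define a derivation $\delta$ of $\calO$ and a vector field $\xi$ on $W$ by
\[
\delta S=-\tfrac12\{S,S\},\qquad \xi=\{S,-\}.
\]
By the Jacobi identity, $\calD=\delta+\xi$ has square zero.

Given a disjoint union of hairy graphs, place $S_r$ at each $r$-valent internal vertex and $\omega$ on each edge, and contract. A factor $W$ remains at each hair, next to its decoration. This defines an evaluation map
\[
\Sym(\HGC_{\bar A})\longrightarrow\calO\otimes\Sym(\bar A\otimes W),
\]
under which the splitting of vertices corresponds to the derivation $\delta$. We work in one complexity at a time, so completions play no role here.

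A nonzero combination of graphs has a nonzero value for some $W$. To see this, label the edges of one of its graphs by distinct pairs of dual basis vectors, and take the coefficient of the resulting monomial. Identities between operations on graphs can therefore be checked after evaluation.

Let $\eta$ be a formal vector field on $W$ with coefficients in $\calO$, and let $\eta_r\colon\Sym^rW\to\calO\otimes W$, $r\geq0$, be its Taylor coefficients. For $a\in A$, let $Q_{a\eta}$ be the coderivation of $\calO\otimes\Sym(A\otimes W)$ with components
\[
(a_1\otimes w_1)\cdots(a_r\otimes w_r)\longmapsto\pm\,aa_1\cdots a_r\otimes\eta_r(w_1,\ldots,w_r).
\]
This is the usual action of vector fields on the symmetric coalgebra, extended to coefficients in $A$. The map $a\otimes\eta\mapsto Q_{a\eta}$ respects commutators, and it is compatible with $d_A$ and $\delta$. If $a\in\bar A$ or $\eta_0=0$, then $Q_{a\eta}$ preserves $\calO\otimes\Sym(\bar A\otimes W)$.

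The operator $Q_\xi$, with $a=1$, merges two or more hairs into a new vertex carrying a new hair. Hence the Chevalley--Eilenberg differential $D$ of $\Sym(\HGC_{\bar A})$, the coderivation with components $\ell_r$, evaluates to
\begin{equation}\label{eq:D}
D=d_A+\delta+Q_\xi .
\end{equation}

\subsection{Moving the base point}

A graph $\Gamma\in\V$ evaluates to an element $v_\Gamma(S)\in\calO\otimes W$, which we view as a constant vector field. We now make the same construction at every point $w$ of $W$. Write
\[
T(y)=S(w+y)=T_0+T_1+T_2+T',
\]
where $T_r$ has order $r$ in $y$, and $T'$ collects the terms of order at least three. Let $\widehat\Gamma$ be the formal vector field whose value at $w$ is $v_\Gamma(T')$. Its $r$th Taylor coefficient is the sum of all ways to attach $r$ inputs to the internal vertices of $\Gamma$.

\begin{lem}\label{l:field}
One has $[\calD,\widehat\Gamma]=\widehat{\delta\Gamma}$.
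\end{lem}

\begin{proof}
Let $\calD$ act on the coefficients of $T$, which are functions of $S$ and $w$, and take Poisson brackets in the variable $y$. The bracket is invariant under translations, so $\delta T=-\frac12\{T,T\}$. The derivatives of $T$ in $w$ and in $y$ agree, so $\xi(T)=\{T_1,T\}$. Adding these, and keeping the terms of order at least three in $y$, we get
\begin{equation}\label{eq:DT}
\calD T'=-\tfrac12\{T',T'\}-\lambda(T'),\qquad\text{where }\lambda=\{T_2,-\}.
\end{equation}

Apply $\calD$ to the components of $v_\Gamma(T')$ by the chain rule. The first term of \eqref{eq:DT} produces $v_{\delta\Gamma}(T')$. For the second, note that $\lambda$ is a linear vector field preserving $\omega$. The polynomial map $v_\Gamma$ is built from $\omega$ alone, so it is equivariant under $\lambda$. The second term thus produces $-[\lambda,v_\Gamma(T')]$.

The commutator $[\calD,\widehat\Gamma]$ has one more part, in which $\widehat\Gamma$ differentiates the components of $\xi$. Since $\lambda$ is the linearization of $\xi$ at $w$, this part equals $[\lambda,v_\Gamma(T')]$. The two terms involving $\lambda$ cancel.
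\end{proof}

For $x\in\bar A$, the operator $Q_{x\widehat\Gamma}$ comes from the following operator $Q_{x,\Gamma}$ on $\Sym(\HGC_{\bar A})$. Given a disjoint union of graphs, choose a possibly empty set of its hairs and glue each of them to an internal vertex of $\Gamma$. Decorate the hair of $\Gamma$ by $x$ times the product of their decorations, and sum over all choices.

The graphs from which hairs were chosen form, together with $\Gamma$, a single connected graph. So $Q_{x,\Gamma}$ is a coderivation. Its components $q_r$, $r\geq0$, have two properties, after fixing the overall sign:
\begin{enumerate}
\item[(a)] $q_0=x\otimes\Gamma$, the graph $\Gamma$ with its hair decorated by $x$;
\item[(b)] for $r\geq1$, every graph in the image of $q_r$ has a hair decorated by an element of $\bar A^2$.
\end{enumerate}
By \eqref{eq:D} and Lemma~\ref{l:field},
\begin{equation}\label{eq:comm}
[D,Q_{x,\Gamma}]=Q_{d_Ax,\Gamma}+(-1)^{|x|}Q_{x,\delta\Gamma}.
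\end{equation}

\subsection{The splitting}

\begin{prop}\label{p:split}
Let $P\subset\bar A$ be a finite-dimensional graded subspace of cocycles. Assume that there is a graded linear retraction $\rho\colon\bar A\to P$ vanishing on $\bar A^2$ and on $d_A\bar A$. Then there is a strict $L_\infty$ morphism
\[
\Pi\colon\HGC_{\bar A}\longrightarrow\prod_{t}P\otimes\V_t
\]
to an abelian $L_\infty$ algebra such that, for every Maurer--Cartan element $\alpha$, the map $\Pi$ is a split surjection of complexes on $\HGC^\alpha_{\bar A}$.
\end{prop}

\begin{proof}
Let $\Pi$ vanish on graphs with two or more hairs, and let it apply $\rho$ to the decoration of a graph with one hair. It commutes with $\delta$, and it kills the image of $d_A$. It also kills the images of $\delta_{\rm join}$ and of $\ell_r$ for $r\geq2$, since these operations create a hair decorated in $\bar A^2$. So $\Pi$ is a strict morphism, and it is a chain map for every twisted differential.

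For $x\in P$ and $\Gamma\in\V$, put
\[
\sigma(x\otimes\Gamma)=\sum_{r\geq0}\frac1{r!}\,q_r(\alpha,\ldots,\alpha).
\]
The $r$th term has complexity at least $r$ plus that of $\Gamma$. So the series converges, and $\sigma$ extends to the product over $t$. As $Q_{x,\Gamma}$ is a coderivation,
\[
Q_{x,\Gamma}(e^\alpha)=\sigma(x\otimes\Gamma)\,e^\alpha .
\]
The Maurer--Cartan equation reads $D(e^\alpha)=0$, and the twisted differential $\partial^\alpha$ satisfies $D(z\,e^\alpha)=(\partial^\alpha z)\,e^\alpha$. Applying \eqref{eq:comm} to $e^\alpha$ therefore gives
\[
\partial^\alpha\sigma(x\otimes\Gamma)=(-1)^{|x|}\sigma(x\otimes\delta\Gamma).
\]
Thus $\sigma$ is a chain map. Properties (a) and (b) show that $\Pi\sigma$ is the identity.
\end{proof}

\section{Growth in homotopy and in homology}\label{s:growth}

We first bring $\Emb(M,\R^n)$ into the setting of Theorem~\ref{t:FTW}. Then we combine the two previous sections with a count of graphs.

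\subsection{Proof of Theorem~\ref{t:summand}}

Let $L$ be either $M$ or $M\sqcup\{\mathrm{pt}\}$, embedded in $S^n=\R^n\cup\{\infty\}$ by $e$, with the extra point sent to $\infty$. This embedding is regularly homotopic to an immersion $\iota\colon L\to\R^{n-3}$. The regular homotopy picks a component $X$ of the homotopy fiber over $\iota$ of $\Emb(L,S^n)\to\Imm(L,S^n)$.

\begin{lem}\label{l:reduction}
Let $A$ be a rational model of $L$, based in any chosen component $L_0$. Then the conclusion of Theorem~\ref{t:FTW} holds for $X$. The map $\pi_iX\to\pi_i\Emb(L,S^n)$ is a rational isomorphism for $i\geq2n$. For $i\geq2$ its kernel and cokernel have finite rank.
\end{lem}

\begin{proof}
Extend $\iota$ to an immersion of its normal disc bundle $K$, a compact manifold of dimension $p=n-3$. Pull a finger out of the boundary of the component containing $L_0$, away from the rest of the image. After this regular homotopy, some interior point $*$ of that component is the only preimage of $\iota(*)$. After a rotation of $S^p$ we may assume that $\iota(*)=\infty$.

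Restriction from $K$ to $L$ has equivalent homotopy fibers on embeddings and on immersions. Both are the space of injective maps from the normal bundle of $L$ in $K$ to its normal bundle in $S^n$. Also, the spaces of embeddings and of immersions of a disc around $*$ are equivalent. It follows that $X$ is equivalent to a component of $\Ebar_\partial(K\setminus*,\R^n)$, and Theorem~\ref{t:FTW} applies.

By Smale--Hirsch theory, $\Imm(L,S^n)$ is equivalent to a space of sections over $L$ whose fibers are Stiefel manifolds of frames in $\R^{n+1}$. The homotopy groups of these fibers are finitely generated, and finite in degrees at least $2n$. The same then holds for the higher homotopy groups of the space of sections. The long exact sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:summand}]
Take $L=M\sqcup\{\mathrm{pt}\}$. Evaluation at the extra point gives a fibration
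\begin{equation}\label{eq:fib}
\Emb(M,\R^n)\longrightarrow\Emb(L,S^n)\longrightarrow S^n .
\end{equation}
With Lemma~\ref{l:reduction}, it shows that
\begin{equation}\label{eq:iso}
\pi_i(\Emb(M,\R^n),e)\otimes\Q\cong H_i(\HGC^\alpha_{\bar A}),\qquad i\geq2n .
\end{equation}
For $2\leq i<2n$ the dimensions of the two sides differ by a finite amount.

Base $L$ in $M_0$, and take $A=\Lambda Z\times A'$, where $\Lambda Z$ is the minimal model of $M_0$ and $A'$ is a model of the other components. The projection $\bar A\to Z$ vanishes on products. It also vanishes on coboundaries, by minimality. Lift a homogeneous basis of $P(M_0)\subset Z$ to cocycles of $\Lambda Z$, and let $P$ be their span. Composing the projection with a graded linear retraction $Z\to P(M_0)\cong P$ gives a map $\rho$ as in Proposition~\ref{p:split}.

By Proposition~\ref{p:known}, only finitely many $t$ contribute homology to each degree. Hence $P(M_0)\otimes H_*(\V)$ is a direct summand of $H_*(\HGC^\alpha_{\bar A})$.
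\end{proof}

\subsection{Counting graphs and proof of Theorem~\ref{t:homotopy}}

Consider a hairy graph with first Betti number $g$ and $k$ hairs, whose decorations have cohomological degree at most $h$. It has $E=V+k+g-1$ edges and $V\leq2g+k-2$ internal vertices. Its degree is therefore at least
\begin{equation}\label{eq:deg}
(n-3)(g-1)+(n-2-h)k .
\end{equation}

\begin{lem}\label{l:count}
Let $H(\bar A)$ be finite-dimensional and concentrated in cohomological degrees from $0$ to $n-3$. There is a constant $C$ such that, for every $\alpha$ and every $N\geq1$,
\[
\sum_{i\leq N}\dim H_i(\HGC^\alpha_{\bar A})\leq C^NN^{N/(n-3)} .
\]
\end{lem}

\begin{proof}
The twisting terms raise complexity, and $\delta$ and $\delta_{\rm join}$ raise the number of internal vertices. Filter first by complexity, and then, in each complexity, by the number of internal vertices. We find that the left-hand side is at most the number of hairy graphs of degree at most $N$ decorated by a basis of $H(\bar A)$.

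By \eqref{eq:deg}, such a graph has $g\leq N/(n-3)+1$, and at most $C_1N$ vertices, hairs included. It consists of a spanning tree and a multiset of $g$ further edges. There are at most $C_2^N$ trees with decorated hairs. For $g\geq1$ the number of multisets is at most
\[
\binom{(C_1N)^2+g}{g}\leq\left(\frac{C_3N^2}{g}\right)^g\leq C_3^g\,e^N N^g ,
\]
where we used $(N/g)^g\leq e^N$. Summing over $g$ gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homotopy}]
(1) Take $L=M\sqcup\{\mathrm{pt}\}$, based at the extra point. We may choose $\bar A=\Q^s$. By \eqref{eq:deg} with $h=0$, every graph has positive degree, so $\alpha=0$. The right-hand side of \eqref{eq:iso} thus depends only on $s$ and $n$, and we may replace $M$ by $s$ points.

The rational homotopy Lie algebra of the configuration space is an iterated extension of free Lie algebras on $1,2,\ldots,s-1$ generators. It is finite-dimensional for $s\leq2$ and has exponential growth for $s\geq3$.

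(2) Since $m\leq n-3$, the upper bound follows from Lemma~\ref{l:count} and \eqref{eq:iso}.

For the lower bound, choose a component $M_0$ with cohomology in some positive degree. By \eqref{eq:P}, there is a nonzero $x\in P(M_0)$ of cohomological degree $j\geq1$. Let $t$ be the largest even integer with $(n-2)t\leq N$. By Proposition~\ref{p:known}, the space $x\otimes H_*(\V_t)$ lies in degrees from $(n-3)t+1-j$ to $(n-2)t+1-j$. For large $N$ this range is contained in $[2n,N]$. Theorem~\ref{t:summand} and Lemma~\ref{l:euler} give
\[
r_e(N)\geq\frac{(t-1)!}{(2\pi)^t}.
\]
As $t>N/(n-2)-2$, Stirling's formula bounds this from below by $c^NN^{N/(n-2)}$ for some $c>0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:homology}}

For a space $Y$, write $b_N(Y)=\sum_{i\leq N}\dim H_i(Y;\Q)$. Since $n\geq2m+3$, general position shows that $\Emb(M,\R^n)$ is simply connected. Take $L=M\sqcup\{\mathrm{pt}\}$. By \eqref{eq:fib}, $\Emb(L,S^n)$ is simply connected as well.

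The Betti numbers of a simply connected space of finite type are bounded by the dimensions of its minimal model. By Theorem~\ref{t:homotopy}, the model of $\Emb(M,\R^n)$ has at most $C^ii^{i/(n-3)}$ generators of degree $i$, for some $C$. An integer $i$ has at most $2^i$ compositions. So the model has dimension at most $(2C)^ii^{i/(n-3)}$ in degree $i$, which proves the upper bound.

For the lower bound, use the morphism $\Pi$ from the proof of Theorem~\ref{t:summand}. It maps $X$ to a component of the Maurer--Cartan space of an abelian $L_\infty$ algebra, that is, to a product of rational Eilenberg--MacLane spaces. By Proposition~\ref{p:split}, this map is onto on rational homotopy groups in degrees at least two. The Hurewicz map of the target is injective. Hence $\dim H_i(X;\Q)$ is at least the dimension of $P(M_0)\otimes H_*(\V)$ in degree $i\geq2$. As before, we get
\[
b_N(X)\geq c^NN^{N/(n-2)}
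\]
for large $N$.

The space $\Imm(L,S^n)$ is $2$-connected, and its rational homotopy has finite total dimension. The Betti numbers of its loop space therefore grow at most polynomially. The Serre spectral sequences of $\Omega\,\Imm(L,S^n)\to X\to\Emb(L,S^n)$ and of \eqref{eq:fib} give
\[
b_N(X)\leq N^{O(1)}\,b_N(\Emb(L,S^n))\leq2N^{O(1)}\,b_N(\Emb(M,\R^n)).
\]
The polynomial factor is absorbed by decreasing $c$. \qed

\subsection{Proof of Corollary~\ref{c:diff}}

The proof of the lower bound in Theorem~\ref{t:homotopy} applies unchanged to $L=M$. So this bound holds for the rational homotopy of $\Emb(M,S^n)$ at $e$.

Let $\nu$ be the closed tubular neighborhood of $e(M)$, and let $B$ be an $n$-ball in its interior. Let $\mathcal E$ be the space of embeddings $\nu\to S^n$ that are the inclusion on $B$. It is the fiber of the restriction $\Emb(\nu,S^n)\to\Emb(B,S^n)\simeq O(n+1)$. The fiber of $\Emb(\nu,S^n)\to\Emb(M,S^n)$ is equivalent to a space of sections over $M$ with fiber $O(n-m)$. Hence $\mathcal E$ and $\Emb(M,S^n)$ have the same rational homotopy groups in all large degrees.

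Isotopy extension gives a fiber sequence
\[
\Diff_\partial(U)\longrightarrow\Diff(S^n\ \mathrm{rel}\ B)\longrightarrow\mathcal E .
\]
For an $n$-disc $B'$ in the interior of $U$, the composite $\Diff_\partial(B')\to\Diff_\partial(U)\to\Diff(S^n\ \mathrm{rel}\ B)$ is a weak equivalence. The first map of the fiber sequence is thus onto on homotopy groups, and $\pi_{i+1}\mathcal E$ injects into $\pi_i\Diff_\partial(U)$. The corollary follows. \qed

\end{document}
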